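\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[equation]{Condition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\gr}{gr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bp}{\mathbb{B}_{p}}

\title{Schur indices and root numbers of abelian varieties}
\author{Claude}
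\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be an abelian variety over a number field, and let $\tau$ be an irreducible self-dual Artin representation of Schur index two.
The conjecture of Birch and Swinnerton-Dyer predicts that the root number $W(A,\tau)$ is $+1$.
Rohrlich and Sabitova confirmed this when the decomposition groups at small primes are abelian.
We prove it without any restriction, and we extend it to symplectic compatible systems of Galois representations.
The proof compares the 2-cocycles that describe the descent of representations of local Weil groups.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$, let $L/K$ be a finite Galois extension, and let $\tau$ be an irreducible complex representation of $\Gal(L/K)$.
The Galois-equivariant form of the conjecture of Birch and Swinnerton-Dyer asserts that the order of $L(A,\tau,s)$ at $s=1$ equals the multiplicity of $\tau$ in $A(L)\otimes\C$.
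Since $A(L)\otimes\Q$ is a rational representation, this multiplicity is divisible by the Schur index $m(\tau)$.
Now let $\tau$ be self-dual.
Then $m(\tau)\le 2$ by the Brauer--Speiser theorem, and the conjectural functional equation has a sign
\[
W(A,\tau)=\prod_{v}W_{v}(A,\tau)\in\{\pm1\},
\]
which is defined unconditionally as a product of local root numbers.
So one expects that $m(\tau)=2$ forces $W(A,\tau)=1$.
The problem of proving this goes back to Rohrlich~\cite{Ro96}.
We solve it here.

\begin{theorem}[{Theorem~\ref{thm:abelian}}]
\label{thm:intro1}
Let $A$ be an abelian variety over a number field $K$, and let $\tau$ be an irreducible self-dual Artin representation over $K$ with $m(\tau)=2$.
Then $W_{v}(A,\tau)=1$ for every place $v$ of $K$.
In particular, $W(A,\tau)=1$.
\end{theorem}

Thus the parity conjecture for the Mordell--Weil group holds for these twists.
Moreover, the representation that the root numbers predict inside $A(L)\otimes\C$ is always rational:

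\begin{corollary}[{Corollary~\ref{cor:rational}}]
The direct sum of the irreducible self-dual representations $\tau$ of $\Gal(L/K)$ with $W(A,\tau)=-1$ can be realized over $\Q$.
\end{corollary}

The argument applies in every odd weight, for instance to newforms of even weight and trivial character.

\begin{theorem}[{Theorem~\ref{thm:compatible}}]
\label{thm:intro2}
Let $M$ be a symplectic strictly compatible system over $K$ with coefficients in a number field $E\subset\C$.
Let $\tau$ be an irreducible self-dual Artin representation that cannot be realized over $E(\tau)$.
Then all local root numbers of $M\otimes\tau$ are equal to $1$.
\end{theorem}

Our cocycle language follows that of Abe and Ohara~\cite{AO}.
They choose operators identifying a supercuspidal representation with its unramified twists and record the 2-cocycle by which these operators fail to compose.
They interpret its class as an Azumaya algebra over the torus of unramified twists, and they compute it from group extensions pushed forward along characters.
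We use similar cocycles for representations of the Weil group $W_{F}$ of a $p$-adic field, where the twists now come from automorphisms of the coefficient field.
Given a field $k\subset\C$ and $\beta\in\Br(k)$, we call a representation \emph{$\beta$-rational} if it carries semilinear operators $I_{\gamma}$ with
\[
I_{\gamma_{1}}\circ I_{\gamma_{2}}=\mu(\gamma_{1},\gamma_{2})\cdot I_{\gamma_{1}\gamma_{2}},\qquad [\mu]=\beta .
\]
This property is inherited by restrictions to subgroups, even when they are reducible.

Let $\Bp$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$.
The Weil--Deligne representation $\sigma$ of an abelian variety over $F$ has a supersingular part $\sigma_{1/2}$, which is $[\Bp]$-rational, and a toric part $\sigma_{0}$, which is $0$-rational.
These two properties are all that we use.

\begin{theorem}[{Theorem~\ref{thm:local}}]
\label{thm:intro3}
Let $\sigma$ be a Weil--Deligne representation of $W_{F}$ with a symplectic form valued in the cyclotomic character.
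Suppose that, over a field $k\subset\C$, the part $\sigma_{1/2}$ is $[\Bp]$-rational and the part $\sigma_{0}$ is $0$-rational.
Let $\tau$ be an orthogonal Artin representation of $W_{F}$ that is $\beta$-rational for a class $\beta\in\Br(k)$ of even order.
Then $W(\sigma\otimes\tau)=1$.
\end{theorem}

No wildly ramified root number is computed in the proof.
Instead, we simplify $\tau$ by congruences modulo odd primes $\ell\neq p$.
Such a congruence can change the root number, but only through certain tame symplectic constituents of the tensor product.
Each of them lies in a family of unramified twists governed by a cyclic Azumaya algebra, and the fiber of this algebra at the symplectic point has class $[\Bp]$ (Proposition~\ref{prop:tame}).
Since $\sigma_{1/2}\otimes\tau$ has class $[\Bp]+\beta$, these constituents occur in pairs, and their contributions cancel.

\subsection*{Relation to prior work}

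Rohrlich \cite[Proposition~E]{Ro96} proved that $W(A,\tau)=1$ for elliptic curves over $\Q$, assuming that the decomposition groups of $\Gal(L/\Q)$ at $2$ and $3$ are abelian.
Sabitova \cite[Theorem~A]{Sa} extended this to abelian varieties of dimension $g$ over number fields, assuming that the decomposition groups are abelian at all places above primes $p\le 2g+1$.
These are the places where $A$ can be wildly ramified.
For symplectic $\tau$ no such assumption is needed, thanks to Deligne's theorem on orthogonal root numbers \cite{De76}; see \cite{Ro96, Sa}.
We repeat that short argument for completeness.
The new case is that of an orthogonal $\tau$, whose Schur index is visible only at finite primes.
To our knowledge, it was open even for elliptic curves over $\Q$.

The cocycles attached to Galois twists go back to Schur and Brauer, and Appendix~\ref{app:clifford} is a standard step in the Brauer--Witt theorem \cite{Ya}.
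The Galois invariance of root numbers is studied in \cite{Ro11}.
The congruences that we use are due to Deligne \cite{De73}, and Nekov\'a\v{r} \cite{Ne} applied them to symplectic root numbers.
The Brauer classes of representations of $W_{F}$ are compared with those of representations of division algebras in \cite{PR, Su, Xu}.
Our proofs do not depend on these three papers, and from \cite{AO} we take the cocycle language rather than any particular statement.

\subsection*{Structure of the paper}

Section~\ref{sec:notation} fixes the conventions.
Section~\ref{sec:class} introduces $\beta$-rationality and computes two kinds of Brauer classes.
Theorem~\ref{thm:intro3} is proved in Section~\ref{sec:local}, and Theorems~\ref{thm:intro1} and \ref{thm:intro2} are deduced in Section~\ref{sec:global}.
Appendix~\ref{app:clifford} contains a lemma from Clifford theory.
Appendix~\ref{app:example} gives an example outside the range of the earlier results, which also shows that the hypothesis involving $\Bp$ is necessary.

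\section{Notation and assumptions}
\label{sec:notation}

Let $F$ be a finite extension of $\Q_{p}$ whose residue field has $q$ elements.
We write $W_{F}$ for its Weil group, $I_{F}$ for the inertia subgroup, and $\Phi\in W_{F}$ for a geometric Frobenius element.
Let $\omega$ be the unramified character with $\omega(\Phi)=q^{-1}$.
Characters of $W_{F}$ are identified with characters of $F^{\times}$ by class field theory.

Representations are finite-dimensional and complex unless we say otherwise.
An \emph{Artin representation} is a continuous representation with finite image.
Representations of $W_{F}$ are assumed to be semisimple and trivial on an open subgroup of $I_{F}$.
For such a representation $V$, we put $V^{*}=V^{\vee}\otimes\omega$.
We call $V$ \emph{$\omega$-symplectic} if there is a perfect alternating equivariant pairing $V\otimes V\to\omega$.
In that case $\det V=\omega^{\dim V/2}$ and
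\begin{equation}
\label{eq:decomposition}
V\simeq Y\oplus Y^{*}\oplus V^{\mathrm{s}}
\end{equation}
for some $Y$, where $V^{\mathrm{s}}$ is the sum of all $\omega$-symplectic irreducible subrepresentations of $V$.
Likewise, an orthogonal Artin representation has the form $Y\oplus Y^{\vee}\oplus\tau^{\mathrm{o}}$, where $\tau^{\mathrm{o}}$ is the sum of its orthogonal irreducible subrepresentations.

A Weil--Deligne representation is a pair $\sigma=(V,N)$, where $V$ is as above and $N\in\End(V)$ satisfies $wNw^{-1}=\omega(w)N$.
It is $\omega$-symplectic if $V$ has a pairing as above with $\langle Nx,y\rangle+\langle x,Ny\rangle=0$.

For a field $k\subset\C$ and a representation $V$, the field generated over $k$ by the character values of $V$ is denoted by $k(V)$.
The twist of $V$ by $\gamma\in\Aut(\C)$ is denoted by ${}^{\gamma}V$.
Brauer groups are written additively, and we use the same symbol for a Brauer class and its image over a larger field.
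We write $\zeta_{n}$ for a primitive $n$-th root of unity.
A finite group is \emph{$2$-hyperelementary} if it has the form $C\rtimes P$, with $C$ cyclic of odd order and $P$ a $2$-group.
This property passes to subgroups and quotients.

\section{A cohomology class attached to a representation}
\label{sec:class}

\subsection{Basic facts about twisted forms}

In this subsection, $\Gamma$ is any group, and its representations need not be semisimple.
Fix a field $k\subset\C$.
A \emph{twisted $k$-form} of a representation $V$ of $\Gamma$ consists of a finite Galois extension $k'/k$ in $\C$, a $\Gamma$-stable $k'$-structure $V'\subset V$, a 2-cocycle $\mu\in Z^{2}(\Gal(k'/k),k'^{\times})$, and $\gamma$-semilinear bijections $I_{\gamma}\colon V'\to V'$ for $\gamma\in\Gal(k'/k)$ that commute with $\Gamma$ and satisfy
\[
I_{\gamma_{1}}\circ I_{\gamma_{2}}=\mu(\gamma_{1},\gamma_{2})\cdot I_{\gamma_{1}\gamma_{2}}.
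\]
If such a form exists with $[\mu]=\beta\in\Br(k)$, we say that $V$ is \emph{$\beta$-rational over $k$}.
The field $k'$ may always be enlarged.

Suppose that $V$ is obtained from a homomorphism $\Gamma\to\mathcal{A}^{\times}$ and an isomorphism $\mathcal{A}\otimes_{k}\C\simeq\End(V)$, where $\mathcal{A}$ is a central simple $k$-algebra.
Choose $k'$ with $\mathcal{A}\otimes_{k}k'\simeq\End_{k'}(V')$.
By the Skolem--Noether theorem, $1\otimes\gamma$ is conjugation by a semilinear operator $I_{\gamma}$, and these operators give a twisted form.
We normalize the embedding $H^{2}(\Gal(k'/k),k'^{\times})\subset\Br(k)$ so that its class is $[\mathcal{A}]$.

This applies when $V$ is irreducible and defined over a number field, $k=\Q(V)$, and $\mathcal{A}$ is the $k$-span of the image of $\Gamma$.
By Schur's lemma, all twisted $k$-forms of $V$ then have the same class, which we denote by $[V]\in\Br(\Q(V))$.
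The representation $V$ can be realized over an extension of $\Q(V)$ exactly when $[V]$ vanishes there, and the order of $[V]$ is the Schur index.
We have $[V^{\vee}]=-[V]$.

\begin{lemma}
\label{lem:basic}
Let $V$ be $\beta$-rational and $U$ be $\beta'$-rational over $k$.
\begin{enumerate}
\item We have ${}^{\gamma}V\simeq V$ for $\gamma\in\Aut(\C/k)$, and $V$ is $\beta$-rational over every extension of $k$ in $\C$.
\item Pullback along a group homomorphism, induction from a subgroup of finite index, and semisimplification preserve $\beta$-rationality. The representation $U\otimes V$ is $(\beta+\beta')$-rational.
\item The integer $\dim\Hom_{\Gamma}(U,V)$ annihilates $\beta-\beta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $I_{\gamma}$ can be extended to a larger field, pulled back, induced, and tensored, and they preserve the socle filtration.
This gives (1) and (2).
For (3), take forms $(V',I_{\gamma},\mu)$ and $(U',J_{\gamma},\nu)$ over the same field $k'$.
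The semilinear operators $h\mapsto I_{\gamma}hJ_{\gamma}^{-1}$ on $\Hom_{\Gamma}(U',V')$ have cocycle $\mu/\nu$.
If this space has dimension $m$, then passing to its top exterior power shows that $(\mu/\nu)^{m}$ is a coboundary.
\end{proof}

\begin{lemma}
\label{lem:pairs}
Let $V$ be semisimple and $\beta$-rational over $k$, and let $\beta'\in\Br(k)$ be such that $\beta-\beta'$ has even order.
Let $\mathcal{S}$ be an $\Aut(\C/k)$-stable set of irreducible constituents of $V$ such that each $U\in\mathcal{S}$ is $\beta'$-rational over $k(U)$.
Then the constituents of $V$ that lie in $\mathcal{S}$, counted with multiplicity, can be arranged in pairs $(U,{}^{\gamma}U)$ with $\gamma\in\Aut(\C/k)$.
\end{lemma}
\begin{proof}
The orbit of $U\in\mathcal{S}$ has $d=[k(U):k]$ elements, which all occur in $V$ with the same multiplicity $m$.
By Lemma~\ref{lem:basic}~(3), the class $m(\beta-\beta')$ vanishes over $k(U)$.
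Taking the corestriction to $k$, we get $dm(\beta-\beta')=0$.
Hence $dm$ is even.
\end{proof}

\begin{lemma}
\label{lem:det}
Let $\tau$ be a self-dual Artin representation that is $\beta$-rational for a class $\beta$ of even order.
Then $\dim\tau$ is even and $\det\tau=1$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:basic}~(3) for the trivial group shows that $\dim\tau$ is even.
For $g\in\Gamma$, pull $\tau$ back along $\Z\to\Gamma$, $1\mapsto g$, and take $U$ to be the character $1\mapsto-1$.
The same lemma shows that the eigenvalue $-1$ of $\tau(g)$ has even multiplicity.
The eigenvalues other than $\pm1$ cancel against their inverses, so $\det\tau(g)=1$.
\end{proof}

\subsection{Azumaya algebra attached to a tame inertial class}

Let $\ell\neq p$ be an odd prime, and let $\theta$ be a character of $I_{F}$ of order $n=\ell^{a}>1$.
Let $\gamma_{q}$ be the automorphism $\zeta_{n}\mapsto\zeta_{n}^{q}$ of $\Q(\zeta_{n})$, let $f$ be its order, and let $E$ be its fixed field.
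Consider the twisted group algebra
\[
\mathcal{A}_{\theta}=\bigoplus_{i\in\Z}\Q(\zeta_{n})\cdot b^{i},\qquad b\,c\,b^{-1}=\gamma_{q}(c)\quad(c\in\Q(\zeta_{n})).
\]
It is an Azumaya algebra of degree $f$ over its center $E[b^{\pm f}]$.
Put $\phi=\Phi^{-1}$.
Since $\theta(\phi x\phi^{-1})=\theta(x)^{q}$ for $x\in I_{F}$, the map $x\phi^{i}\mapsto\theta(x)b^{i}$ is a homomorphism $W_{F}\to\mathcal{A}_{\theta}^{\times}$.
Specializing $b^{f}$ to $t\in\C^{\times}$ gives an irreducible representation $U_{t}$ of dimension $f$.
The group $I_{F}$ acts on it through the $f$ distinct characters $\theta^{q^{i}}$, and $\phi^{f}$ acts by $t$.
By Clifford theory, every irreducible representation containing $\theta$ is some $U_{t}$.
Note that
\begin{equation}
\label{eq:dimension}
q^{\dim U_{t}}\equiv1\pmod{\ell}.
\end{equation}
For $t\in E^{\times}$ we have $\Q(U_{t})=E$, and $[U_{t}]$ is the class of the fiber of $\mathcal{A}_{\theta}$ at $t$, which is the cyclic algebra $(\Q(\zeta_{n})/E,\gamma_{q},t)$.

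\begin{proposition}
\label{prop:tame}
If $U_{t}$ is $\omega$-symplectic, then $f$ is even, $t=-q^{f/2}$, and $[U_{t}]=[\Bp]$ in $\Br(E)$.
\end{proposition}
\begin{proof}
The character $\theta^{-1}$ occurs in $U_{t}$ and differs from $\theta$.
Hence $f=2g$ and $q^{g}\equiv-1\pmod{n}$ for some integer $g$.
Let $e$ span the $\theta$-eigenspace.
Then $\phi^{g}e$ spans the $\theta^{-1}$-eigenspace, so $\langle e,\phi^{g}e\rangle\neq0$.
From
\[
q^{g}\langle e,\phi^{g}e\rangle=\langle\phi^{g}e,\phi^{2g}e\rangle=-t\,\langle e,\phi^{g}e\rangle
\]
we obtain $t=-q^{g}$.

We compare the local invariants of $[U_{t}]$ and $[\Bp]$.
The field $E$ is totally real, $\Q(\zeta_{n})$ is totally imaginary, and $t<0$.
So both classes are non-trivial at all infinite places.
At a finite place prime to $p\ell$, the extension $\Q(\zeta_{n})/E$ is unramified and $t$ is a unit, so both classes are trivial.

Let $\mathfrak{p}$ be a place above $p$, and write $q=p^{r}$ and $h=[E_{\mathfrak{p}}:\Q_{p}]$.
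In $(\Z/n\Z)^{\times}$, the group $\langle q\rangle$ is contained in the decomposition group $\langle p\rangle$.
Thus $\mathfrak{p}$ is inert in $\Q(\zeta_{n})$, and $\langle p\rangle$ has order $hf$.
As $p^{r}$ has order $f$, we have $h=\gcd(r,hf)$.
Hence $r/h$ is prime to $f$, and therefore odd.
The order of $[U_{t}]$ at $\mathfrak{p}$ equals the order of $\operatorname{ord}_{\mathfrak{p}}(t)=rg$ in $\Z/2g\Z$.
This is $2$ if $h$ is odd and $1$ if $h$ is even, just as for $[\Bp]$.

Since $E$ has only one place above $\ell$, the reciprocity law for $\Br(E)$ shows that the two classes agree there too.
\end{proof}

\subsection{Computation of the class attached to an orthogonal representation}

The next result treats the groups that remain after all available congruences have been used.

\begin{proposition}
\label{prop:orthogonal}
Let $\Gamma=C\rtimes P$ be a $2$-hyperelementary Galois group over $F$ such that $\#C$ is a power of $p$.
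\textup{(}For $p=2$ this means $C=1$.\textup{)}
Then $[\tau]=0$ for every orthogonal irreducible representation $\tau$ of $\Gamma$.
\end{proposition}
\begin{proof}
The field $E=\Q(\tau)$ is totally real.
All Galois conjugates of $\tau$ are orthogonal, so $[\tau]$ is trivial at the infinite places.
Write $\tau=\Ind_{H}^{\Gamma}\tau'$ as in Lemma~\ref{lem:clifford}.
Then $[\tau']=[\tau]$ by Lemma~\ref{lem:basic}~(2).
In particular, $\tau'$ can be realized over $\R$, so it is orthogonal.
After replacing $F$ by a finite extension and $\Gamma$ by $H/\ker\tau'$, we may therefore assume that
\[
\tau=\Ind_{Z}^{\Gamma}\chi,
\]
where $Z\supset C$ is a self-centralizing cyclic normal subgroup and $\chi$ is faithful.
Write $Z=C\times Z_{2}$ with $Z_{2}\subset P$ of order $2^{a}$, and put $n=\#Z$.
The image $\mathcal{A}$ of $\Q[\Gamma]$ in $\End(\tau)$ is the crossed product of $\Q(\zeta_{n})$ by $\Gamma/Z\simeq\Gal(\Q(\zeta_{n})/E)$.
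Its cocycle is the push-forward along $\chi$ of the cocycle of the extension
\begin{equation}
\label{eq:extension}
1\to Z\to\Gamma\to\Gamma/Z\to1 .
\end{equation}

Suppose first that $C=1$ or $a\le1$.
Then $\Q(\zeta_{n})$ is unramified outside one prime and has only one place above that prime.
As the cocycle takes values in roots of unity, $[\tau]$ is trivial at all other finite places.
The reciprocity law gives $[\tau]=0$.

From now on let $C\neq1$ and $a\ge2$, so that $p$ is odd.
Since $\tau$ is self-dual, some $\iota\in P$ acts on $Z$ by inversion, and $\iota^{2}\in Z$.
If $e$ spans the $\chi$-eigenspace, then the invariant symmetric form satisfies
\[
0\neq\langle e,\iota e\rangle=\langle\iota e,\iota^{2}e\rangle=\chi(\iota^{2})\langle e,\iota e\rangle .
\]
Hence $\iota^{2}=1$.
Let $F_{1}$ and $F_{0}$ be the fixed fields of $Z$ and of the dihedral group $\langle Z,\iota\rangle$.
The transfer from $\langle Z,\iota\rangle$ to $Z$ is trivial.
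So the reciprocity map of $F_{1}$ induces a surjection
\begin{equation}
\label{eq:surjection}
F_{1}^{\times}/F_{0}^{\times}(1+\mathfrak{m}_{F_{1}})\twoheadrightarrow Z_{2},
\end{equation}
where $\mathfrak{m}_{F_{1}}$ is the maximal ideal of the ring of integers.
If $F_{1}/F_{0}$ were ramified, the source would have order $2$.
Thus $F_{1}/F_{0}$ is unramified, and the source is generated by units and has order $q_{0}+1$, where $q_{0}$ is the order of the residue field of $F_{0}$.
It follows that $q_{0}\equiv3\pmod{4}$.
The residue degree of $F_{0}/F$ is a power of $2$, so $q_{0}=q$.
We conclude that $2^{a}\mid q+1$, that $p\equiv3\pmod{4}$, and that $q$ is an odd power of $p$.

The group $P\simeq\Gamma/C$ is the Galois group of a tamely ramified extension, so its inertia subgroup is a cyclic group $\langle x\rangle$.
This subgroup contains $Z_{2}$ by \eqref{eq:surjection}.
Since $F_{1}/F$ has residue degree $2$, we get
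\[
P=\langle x\rangle\rtimes\langle\iota\rangle,\qquad \iota x\iota^{-1}=x^{q}.
\]
The index $[\langle x\rangle:Z_{2}]$ is the ramification index of the abelian $2$-extension $F_{1}/F$.
It divides $q-1$, so it is $1$ or $2$.
If it is $1$, then \eqref{eq:extension} splits and $[\tau]=0$.

Assume that the index is $2$, so that $\mathcal{A}$ has degree $4$.
The element $x$ centralizes $Z_{2}$ but not $Z$, and $x^{2}\in Z$.
Hence $x$ inverts $C$.
We compute in $\mathcal{A}$.
The element $z=x^{2}$ is a primitive $2^{a}$-th root of unity, and $z+z^{-1}$ is central.
The $E$-subalgebra generated by $z$ and $\iota$ is a quaternion algebra, which is split because $\iota^{2}=1$.
Its centralizer contains
\[
s=\sqrt{-1}\cdot\sqrt{-p}\qquad\text{and}\qquad u=x+x^{q},
\]
where $\sqrt{-1}$ is a power of $z$ and $\sqrt{-p}$ lies in the image of $\Q[C]$.
These elements satisfy
\[
su=-us,\qquad s^{2}=p,\qquad u^{2}=z+z^{-1}+2z^{(q+1)/2}=z+z^{-1}\pm2\neq0 .
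\]
So $[\tau]$ is the image of the quaternion class $(p,u^{2})$ over the subfield $E_{0}=\Q(z+z^{-1})$ of $E$.

It remains to see that this class is trivial.
It is trivial at the real places because $p>0$.
It is trivial at the finite places prime to $2p$ because $u^{2}=\pm(1\pm z)(1\pm z^{-1})$ is a unit outside $2$.
For the places above $p$, write $u^{2}=(\xi+\xi^{q})^{2}$, where $\xi$ is a primitive $2^{a+1}$-th root of unity.
Since $q^{2}\equiv1\pmod{2^{a+1}}$, the number $\xi+\xi^{q}$ is fixed by $\xi\mapsto\xi^{q}$.
As $q$ is an odd power of $p$, the elements $p$ and $q$ generate the same subgroup of the $2$-group $(\Z/2^{a+1}\Z)^{\times}$.
Hence $u^{2}$ is a square at every place above $p$.
Finally, $E_{0}$ has only one place above $2$, and the reciprocity law finishes the proof.
\end{proof}

\section{Local root numbers}
\label{sec:local}

\subsection{Basic facts about root numbers}

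Let $\sigma=(V,N)$ be a Weil--Deligne representation of even dimension $n$ with $V\simeq V^{*}$ and $\det V=\omega^{n/2}$.
Take a non-trivial additive character $\psi$ of $F$ and the self-dual measure $dx$.
With Deligne's local constants \cite{De73}, the root number of $\sigma$ is
\begin{equation}
\label{eq:root}
W(\sigma)=W(V)\cdot\det\bigl(-\Phi\mid (V/\ker N)^{I_{F}}\bigr),\qquad W(V)=\varepsilon(V,\psi,dx).
\end{equation}
It does not depend on $\psi$, and it is $\pm1$ for all the self-dual representations considered below.
We use the following known properties.

\begin{enumerate}
\item[(W1)]
The root number is multiplicative in direct sums, and $W(Y\oplus Y^{*})=(\det Y)(-1)$; see \cite[(3.4.7)]{Ta79}.

\item[(W2)]
We have $W({}^{\gamma}\sigma)=W(\sigma)$ for $\gamma\in\Aut(\C)$; see \cite{De73, Ro11}.
Indeed, choose $\psi$ so that the ring of integers has volume $1$.
Then $\gamma$ sends $\varepsilon(V,\psi,dx)$ to $\varepsilon({}^{\gamma}V,\gamma\psi,dx)$, and it fixes $\pm1$.

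\item[(W3)]
Let $F'/F$ be a finite extension and $V$ an $\omega$-symplectic representation of $W_{F'}$ of dimension $n\equiv0\pmod{4}$.
Then $W(\Ind_{W_{F'}}^{W_{F}}V)=W(V)$.
This follows from (W1) and the inductivity of local constants in degree zero, applied to $V-\frac{n}{2}(1\oplus\omega)$.

\item[(W4)]
Let $V$ and $V'$ be $\omega$-symplectic twists of Artin representations by $\omega^{1/2}$.
Suppose that their reductions at a place above $\ell\neq p$ have isomorphic semisimplifications.
Then
\[
W(V)\,q^{-\frac12\dim V^{I_{F}}}\equiv W(V')\,q^{-\frac12\dim V'^{I_{F}}}\pmod{\ell}.
\]
Indeed, by \cite[Th\'eor\`eme~6.5]{De73}, the reduction of $\varepsilon_{0}(V)=\varepsilon(V)\det(-\Phi\mid V^{I_{F}})$ depends only on the semisimplified reduction of $V$.
Moreover, $-\Phi$ acts on $V^{I_{F}}$ as a symplectic similitude with factor $q^{-1}$.

\item[(W5)]
If $\rho$ is an orthogonal Artin representation of even dimension and trivial determinant that lifts to the spin group, then $W(\rho\otimes\omega^{1/2})=1$; see \cite{De76}.
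\end{enumerate}

\subsection{Reduction to the supersingular part}

Let $\sigma=(V,N)$ be $\omega$-symplectic.
Let $\sigma_{1/2}$ be the sum of the irreducible subrepresentations $U\subset V$ such that $U\otimes\omega^{-1/2}$ has finite image.
It is an $\omega$-symplectic representation of $W_{F}$.
The form $\langle Nx,y\rangle$ is a perfect symmetric invariant pairing on $V/\ker N$.
Let $\sigma_{0}$ be the sum of the irreducible subrepresentations of $V/\ker N$ with finite image.
It is an orthogonal Artin representation.
For a field $k\subset\C$, we consider the following condition.

\begin{condition}
\label{cond}
Over $k$, the representation $\sigma_{1/2}$ is $[\Bp]$-rational, and $\sigma_{0}$ is $0$-rational.
\end{condition}

\begin{lemma}
\label{lem:reduction}
Let $\tau$ be a self-dual Artin representation of $W_{F}$ of even dimension and trivial determinant.
Then
\[
W(\sigma\otimes\tau)=(-1)^{\dim\Hom_{W_{F}}(\tau,\sigma_{0})}\cdot W(\sigma_{1/2}\otimes\tau).
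\]
\end{lemma}
\begin{proof}
Every irreducible representation of $W_{F}$ is an unramified twist of an Artin representation.
So a self-dual irreducible representation has finite image, as its determinant has finite order.
Hence the complement of $\sigma_{1/2}$ in $V$ has no constituent $U$ with $U\simeq U^{*}$, and it has the form $Y\oplus Y^{*}$.
By (W1), its contribution to $W(V\otimes\tau)$ is $\det(Y\otimes\tau)(-1)=1$.

The space $((V/\ker N)\otimes\tau)^{I_{F}}$ is self-dual under $\Phi$.
In the determinant of $-\Phi$, the eigenvalues of $\Phi$ other than $\pm1$ therefore cancel.
So this determinant is $(-1)^{m}$, where $m$ is the multiplicity of the eigenvalue $1$.
As $m=\dim\Hom_{W_{F}}(\tau,\sigma_{0})$, the claim follows from \eqref{eq:root}.
\end{proof}

\subsection{Comparison of congruent representations}

In this subsection, $k\subset\C$ is a field and $\beta\in\Br(k)$ has even order.
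We fix an $\omega$-symplectic representation $S$ of $W_{F}$ that is $[\Bp]$-rational over $k$ and such that $S\otimes\omega^{-1/2}$ has finite image.

Let $\ell\neq p$ be an odd prime, and let $J$ be the kernel of the tame character $I_{F}\to\Z_{\ell}(1)$.
It is normal in $W_{F}$, and its pro-order is prime to $\ell$.

\begin{lemma}
\label{lem:invariants}
Let $\tau$ be an orthogonal $\beta$-rational Artin representation of $W_{F}$, and put $V=S\otimes\tau$.
Then
\[
q^{\frac12\dim V^{I_{F}}}\equiv q^{\frac12\dim V^{J}}\pmod{\ell}.
\]
\end{lemma}
\begin{proof}
Let $T$ be the $W_{F}$-stable complement of $V^{I_{F}}$ in $V^{J}$.
It is $\omega$-symplectic, and it collects the constituents of $V$ of the form $U_{t}$, for all non-trivial characters $\theta$ of $\ell$-power order.
Write $T\simeq Y\oplus Y^{*}\oplus T^{\mathrm{s}}$ as in \eqref{eq:decomposition}.

The representation $V$ is $([\Bp]+\beta)$-rational.
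The set of constituents of $T^{\mathrm{s}}$ is stable under $\Aut(\C/k)$.
By Proposition~\ref{prop:tame}, each of its members $U$ is $[\Bp]$-rational over $k(U)$.
Lemma~\ref{lem:pairs} with $\beta'=[\Bp]$ shows that the constituents of $T^{\mathrm{s}}$ fall into pairs of equal dimension.
Hence $\frac12\dim T$ is a sum of dimensions of representations $U_{t}$.
Now \eqref{eq:dimension} gives $q^{\frac12\dim T}\equiv1\pmod{\ell}$.
\end{proof}

\begin{proposition}
\label{prop:congruence}
Let $\Gamma$ be a finite Galois group over $F$.
Let $\tau$ and $\tau'$ be orthogonal $\beta$-rational representations of $\Gamma$ whose characters agree on the elements of order prime to $\ell$.
Then $W(S\otimes\tau)=W(S\otimes\tau')$.
\end{proposition}
\begin{proof}
Put $V=S\otimes\tau$ and $V'=S\otimes\tau'$.
The representations $\tau$ and $\tau'$ have the same Brauer character, so (W4) applies to $V$ and $V'$.
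Their restrictions to $J$ are isomorphic, so $\dim V^{J}=\dim V'^{J}$.
By Lemma~\ref{lem:invariants}, the two powers of $q$ in (W4) are congruent modulo $\ell$.
Thus $W(V)\equiv W(V')\pmod{\ell}$.
Both numbers are signs and $\ell$ is odd, so they are equal.
\end{proof}

\subsection{The local theorem}

\begin{theorem}
\label{thm:local}
Let $\sigma$ be an $\omega$-symplectic Weil--Deligne representation and $\tau$ an Artin representation of $W_{F}$.
Assume one of the following.
\begin{enumerate}
\item The representation $\tau$ is symplectic.
\item The representation $\tau$ is orthogonal, and there are a field $k\subset\C$ and a class $\beta\in\Br(k)$ of even order such that $\tau$ is $\beta$-rational and $\sigma$ satisfies Condition~\ref{cond} over $k$.
\end{enumerate}
Then $W(\sigma\otimes\tau)=1$.
\end{theorem}
\begin{proof}
In both cases $\tau$ has even dimension and trivial determinant; in case (2) this is Lemma~\ref{lem:det}.
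So Lemma~\ref{lem:reduction} applies.
Put $S=\sigma_{1/2}$.

In case (1), the space $(\sigma_{0}\otimes\tau)^{W_{F}}$ is symplectic, hence of even dimension.
The orthogonal representation $(S\otimes\omega^{-1/2})\otimes\tau$ factors through a product of two symplectic groups, which is simply connected.
So it lifts to the spin group, and $W(S\otimes\tau)=1$ by (W5).

In case (2), the number $\dim\Hom_{W_{F}}(\tau,\sigma_{0})$ is even by Lemma~\ref{lem:basic}~(3).
We show that $W(S\otimes\tau)=1$ in three steps.
Let $\Gamma$ be a finite Galois group through which $\tau$ factors.

\emph{Step 1: reduction to $2$-hyperelementary groups.}
By Solomon's induction theorem \cite[Chapter~8]{Is}, there is an identity of characters
\[
m\cdot1=\sum_{H}a_{H}\Ind_{H}^{\Gamma}1
\]
with $m$ odd and $a_{H}\in\Z$, where $H$ runs over the $2$-hyperelementary subgroups of $\Gamma$.
Let $F_{H}$ be the fixed field of $H$.
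The dimension of $S\otimes\tau$ is divisible by $4$, so the projection formula and (W3) give
\[
W(S\otimes\tau)=W(S\otimes\tau)^{m}=\prod_{H}W\bigl((S\otimes\tau)|_{W_{F_{H}}}\bigr)^{a_{H}}.
\]
Our hypotheses on $S$ and $\tau$ are preserved by restriction to $W_{F_{H}}$.
We may thus assume that $\Gamma=C\rtimes P$ is $2$-hyperelementary.

\emph{Step 2: removal of the primes $\ell\neq p$ from $C$.}
Let $\ell\neq p$ divide $\#C$.
Write $\Gamma=C_{\ell}\rtimes\Gamma'$, where $C_{\ell}$ is the $\ell$-part of $C$.
Let $\tau'$ be the pullback of $\tau$ along $\Gamma\twoheadrightarrow\Gamma'\hookrightarrow\Gamma$.
It is orthogonal and $\beta$-rational.
Every element of order prime to $\ell$ is conjugate to an element of $\Gamma'$, so the characters of $\tau$ and $\tau'$ agree on such elements.
By Proposition~\ref{prop:congruence}, we may replace $\tau$ by $\tau'$, and $\Gamma$ by its quotient $\Gamma'$.
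Repeating this, we may assume that $\#C$ is a power of $p$.

\emph{Step 3: conclusion.}
Write $\tau\simeq Y\oplus Y^{\vee}\oplus\tau^{\mathrm{o}}$ as in Section~\ref{sec:notation}.
Since $\dim S$ is even and $\det S$ is unramified, (W1) gives
\[
W\bigl(S\otimes(Y\oplus Y^{\vee})\bigr)=\det(S\otimes Y)(-1)=1 .
\]
By Proposition~\ref{prop:orthogonal}, every constituent of $\tau^{\mathrm{o}}$ has trivial class.
By Lemma~\ref{lem:pairs} with $\beta'=0$, the representation $\tau^{\mathrm{o}}$ is therefore a sum of representations $U\oplus{}^{\gamma}U$ with $U$ orthogonal and $\gamma\in\Aut(\C/k)$.
As ${}^{\gamma}S\simeq S$, property (W2) gives $W(S\otimes{}^{\gamma}U)=W(S\otimes U)$.
Hence each pair contributes $1$.
\end{proof}

\section{The case of abelian varieties and compatible systems}
\label{sec:global}

We now verify Condition~\ref{cond} for representations that come from geometry.
The infinite places are dealt with by the following observation.

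\begin{remark}
\label{rem:infinite}
Let $v$ be an infinite place of a number field $K$, and let $\sigma_{v}$ be the representation of $W_{K_{v}}$ attached to a Hodge structure of odd weight.
Its root number is $\pm1$, and it is induced from $W_{\C}$.
Hence $\sigma_{v}\otimes\tau\simeq\sigma_{v}^{\oplus\dim\tau}$ for every Artin representation $\tau$.
In particular, $W(\sigma_{v}\otimes\tau)=1$ if $\dim\tau$ is even.
\end{remark}

\subsection{Abelian varieties}

Let $A$ be an abelian variety over $F$.
Choose a prime $\ell\neq p$ and an embedding $\Q_{\ell}\subset\C$, and let $\sigma(A)$ be the Weil--Deligne representation attached to the rational Tate module $V_{\ell}(A)$.
A polarization makes it $\omega$-symplectic.

\begin{lemma}
\label{lem:abelian}
The representation $\sigma(A)$ satisfies Condition~\ref{cond} over $\Q$, and ${}^{\gamma}\sigma(A)\simeq\sigma(A)$ for all $\gamma\in\Aut(\C)$.
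\end{lemma}
\begin{proof}
We use the description of $\sigma(A)=(V,N)$ given by semistable reduction; see \cite[Expos\'e~IX]{SGA7} and \cite{ST}.
The weight filtration of $V$ has graded pieces
\[
\gr_{0}=X\otimes\C,\qquad \gr_{-1}=V_{\ell}(A_{0})\otimes_{\Q_{\ell}}\C,\qquad \gr_{-2}\simeq\gr_{0}\otimes\omega .
\]
Here $X$ is a lattice on which $W_{F}$ acts through a finite quotient, $N$ maps $\gr_{0}$ bijectively onto $\gr_{-2}$, and $A_{0}$ is the abelian part of the semistable reduction over $\overline{\mathbb{F}}_{p}$.
The group $W_{F}$ acts semilinearly on $A_{0}$.
Combining this action with powers of the Frobenius isogeny gives a homomorphism $W_{F}\to(\End(A_{0})\otimes\Q)^{\times}$, which induces the action on $\gr_{-1}$.
Endomorphisms of $A_{0}$ have rational traces, so the last claim follows.
Moreover, $\sigma_{0}=X\otimes\C$ is $0$-rational.

Up to isogeny, $A_{0}=\mathcal{E}^{h}\times A_{1}$, where $\mathcal{E}$ is a supersingular elliptic curve and $A_{1}$ has no factor isogenous to $\mathcal{E}$.
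Then
\[
\End(A_{0})\otimes\Q=M_{h}(\Bp)\times(\End(A_{1})\otimes\Q).
\]
By Tate's theorem \cite{Ta66}, no eigenvalue of $\Phi$ on $V_{\ell}(A_{1})$ is $q^{-1/2}$ times a root of unity.
Hence $\sigma_{1/2}=V_{\ell}(\mathcal{E}^{h})\otimes_{\Q_{\ell}}\C$.
This representation has dimension $2h$ and comes from a homomorphism $W_{F}\to M_{h}(\Bp)^{\times}$.
So it is $[\Bp]$-rational.
\end{proof}

For an abelian variety $A$ over a number field $K$, a self-dual Artin representation $\tau$, and a finite place $v$, the usual local root number is $W_{v}(A,\tau)=W(\sigma(A_{K_{v}})\otimes\tau|_{W_{K_{v}}})$.

\begin{theorem}
\label{thm:abelian}
If $\tau$ is irreducible and self-dual with $m(\tau)=2$, then $W_{v}(A,\tau)=1$ for every place $v$ of $K$.
\end{theorem}
\begin{proof}
The dimension of $\tau$ is even, so Remark~\ref{rem:infinite} covers the infinite places.
Let $v$ be finite.
If $\tau$ is symplectic, we apply Theorem~\ref{thm:local}~(1).
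Otherwise $\tau$ is orthogonal.
Put $k=\Q(\tau)$ and $\beta=[\tau]$, which has order $2$.
The restriction of $\tau$ to $W_{K_{v}}$ is orthogonal and $\beta$-rational.
By Lemmas~\ref{lem:abelian} and \ref{lem:basic}~(1), Condition~\ref{cond} holds over $k$.
So Theorem~\ref{thm:local}~(2) applies.
\end{proof}

\begin{corollary}
\label{cor:rational}
Let $L/K$ be a finite Galois extension.
The direct sum of the irreducible self-dual representations $\tau$ of $\Gal(L/K)$ with $W(A,\tau)=-1$ can be realized over $\Q$.
\end{corollary}
\begin{proof}
By (W2), Lemma~\ref{lem:abelian}, and Remark~\ref{rem:infinite}, the set of these $\tau$ is stable under $\Aut(\C)$.
Each of them has Schur index $1$ by Theorem~\ref{thm:abelian}.
Hence the sum over each orbit can be realized over $\Q$.
\end{proof}

\subsection{Compatible systems}

Let $\ell$ be any prime and $k$ a finite extension of $\Q_{\ell}$, and fix an isomorphism $\overline{k}\simeq\C$.
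Let $M$ be a continuous $k$-linear representation of $\Gal(\overline{F}/F)$ with a perfect alternating equivariant pairing $M\otimes M\to k(1)$.
If $\ell=p$, we assume that $M$ is potentially semistable.
Let $\WD(M)$ be the Frobenius-semisimple Weil--Deligne representation attached to $M$ by \cite{De73} for $\ell\neq p$ and by \cite{Fo} for $\ell=p$, normalized by $\WD(k(1))=\omega$.
It is $\omega$-symplectic.

\begin{lemma}
\label{lem:adic}
The representation $\sigma=\WD(M)$ satisfies Condition~\ref{cond} over $k$.
\end{lemma}
\begin{proof}
If $\ell\neq p$, then $\sigma$ is defined over $k$.
So are $\sigma_{1/2}$ and $\sigma_{0}$, because the conditions that define them are invariant under $\Aut(\C)$.
Since $k$ splits $\Bp$, this proves the claim.

Let $\ell=p$.
Choose a finite Galois extension $F'/F$ over which $M$ is semistable.
Let $F'_{0}$ be the maximal unramified extension of $\Q_{p}$ in $F'$, and put $h=[F'_{0}:\Q_{p}]$.
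Fontaine's module $D=D_{\mathrm{st},F'}(M)$ is free over $k\otimes_{\Q_{p}}F'_{0}$.
It carries a semilinear Frobenius $\varphi$, an operator $N$, and a linear action of $W_{F}$ that commutes with $\varphi$.
A geometric Frobenius element of $W_{F'}$ acts as $\varphi^{h}$.
The representation $\sigma$ is obtained by extending scalars along $k\otimes F'_{0}\to\overline{k}$ and semisimplifying the action of $W_{F}$.

Let $D'\subset D$ be the direct summand on which the eigenvalues of $p^{h}\varphi^{2h}$ are roots of unity.
It is stable under $k$, $\varphi$, and $W_{F}$, it gives rise to $\sigma_{1/2}$, and it is isoclinic of slope $-1/2$.
Let $\breve{\Q}_{p}$ be the completed maximal unramified extension of $\Q_{p}$, and let $\mathbb{D}$ be the simple isocrystal of slope $-1/2$ over it.
It has rank $2$, and its endomorphism algebra is $\Bp\otimes\Q_{p}$.
Put $H=\Hom_{\varphi}(\mathbb{D},D'\otimes_{F'_{0}}\breve{\Q}_{p})$.
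By the Dieudonn\'e--Manin classification,
\[
H\otimes_{\Bp\otimes\Q_{p}}\mathbb{D}\simeq D'\otimes_{F'_{0}}\breve{\Q}_{p}.
\]
We may assume that $H\neq0$.
The group $W_{F}$ acts on $H$ through the central simple $k$-algebra $\mathcal{A}=\End_{\Bp\otimes k}(H)$, whose class is $[\Bp]$.
The isomorphism above shows that the character of $\sigma_{1/2}$ is the reduced trace of $W_{F}\to\mathcal{A}^{\times}$.
Thus $\sigma_{1/2}$ is the semisimplification of a $[\Bp]$-rational representation, and Lemma~\ref{lem:basic}~(2) applies.

For $\sigma_{0}$, take the summand of $D/\ker N$ on which the eigenvalues of $\varphi^{h}$ are roots of unity.
It has slope $0$, and the same argument with the trivial isocrystal in place of $\mathbb{D}$ shows that $\sigma_{0}$ is $0$-rational.
\end{proof}

Let $K$ and $E\subset\C$ be number fields.
By a \emph{symplectic strictly compatible system} $M$ over $K$ with coefficients in $E$, we mean the following data.
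\begin{itemize}
\item For each finite place $\lambda$ of $E$, a continuous $E_{\lambda}$-linear representation $M_{\lambda}$ of $\Gal(\overline{K}/K)$ with a perfect alternating equivariant pairing into $E_{\lambda}(1)$. It is required to be unramified almost everywhere, and potentially semistable at the places with the same residue characteristic as $\lambda$.
\item For each finite place $v$ of $K$, a Weil--Deligne representation $\sigma_{v}$ such that $\sigma_{v}\simeq\WD(M_{\lambda}|_{K_{v}})$ for every $\lambda$ and every $E$-linear isomorphism $\overline{E}_{\lambda}\simeq\C$.
\item For each infinite place $v$ of $K$, a representation $\sigma_{v}$ as in Remark~\ref{rem:infinite}.
\end{itemize}
For example, a newform of even weight and trivial character gives such a system after a Tate twist, with $E$ its field of Fourier coefficients \cite{Ca, Sai}.

\begin{theorem}
\label{thm:compatible}
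Let $\tau$ be an irreducible self-dual Artin representation over $K$ that cannot be realized over $E(\tau)$.
Then $W(\sigma_{v}\otimes\tau|_{W_{K_{v}}})=1$ for every place $v$ of $K$.
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{thm:abelian}, we may assume that $v$ is finite and $\tau$ is orthogonal.
The class $[\tau]$ has order $2$ in $\Br(E(\tau))$, and it is trivial at the infinite places.
So it has order $2$ over the completion $k$ of $E(\tau)$ at some finite place.
Let $\lambda$ be the place of $E$ below it, and choose an $E(\tau)$-linear isomorphism $\overline{k}\simeq\C$.
By Lemma~\ref{lem:adic} applied to $M_{\lambda}\otimes_{E_{\lambda}}k$, the representation $\sigma_{v}$ satisfies Condition~\ref{cond} over $k$.
The claim now follows from Theorem~\ref{thm:local}~(2).
\end{proof}

\appendix

\section{A lemma from Clifford theory}
\label{app:clifford}

\begin{lemma}
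\label{lem:clifford}
Let $\tau$ be an irreducible representation of a $2$-hyperelementary group $\Gamma$.
Then $\tau=\Ind_{H}^{\Gamma}\tau'$ for a subgroup $H$ and a representation $\tau'$ with the following properties.
\begin{enumerate}
\item We have $\Q(\tau')=\Q(\tau)$.
\item The group $H/\ker\tau'$ has a self-centralizing cyclic normal subgroup $Z$ of $2$-power index, and $\tau'$ is induced from a faithful character of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $H$ minimal such that $\tau=\Ind_{H}^{\Gamma}\tau'$ and (1) holds, and put $G=H/\ker\tau'$.
Let $Z$ be maximal among the abelian normal subgroups of $G$ of $2$-power index.
If the centralizer of $Z$ were larger than $Z$, its image in the $2$-group $G/Z$ would contain a non-trivial central element.
This would give a larger abelian normal subgroup.
So $Z$ is self-centralizing.

Let $\chi$ be a character of $Z$ that occurs in $\tau'$, and let $G'$ be the normalizer of $\ker\chi$.
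Let $Y\subset\tau'$ be the sum of the eigenspaces of all characters of $Z$ with the same kernel as $\chi$.
Then $\tau'$ is the direct sum of the distinct translates of $Y$, so $\tau'=\Ind_{G'}^{G}Y$.
Automorphisms of $\C$ do not change the kernel of a character, so $\Q(Y)=\Q(\tau')$.
The minimality of $H$ gives $G'=G$.
Thus $\ker\chi$ is normal, and it acts trivially on the faithful representation $\tau'$.
It follows that $\chi$ is faithful and $Z$ is cyclic.
The stabilizer of $\chi$ is then the centralizer of $Z$, which is $Z$.
Therefore $\tau'=\Ind_{Z}^{G}\chi$.
\end{proof}

\section{An example}
\label{app:example}

\subsection{The setting}

Let $L_{1}=\Q\bigl(\sqrt{(2+\sqrt{2})(3+\sqrt{3})}\bigr)$ be Dedekind's quaternion field.
The prime $2$ is totally ramified in it.
Let $\rho_{1}$ be the two-dimensional irreducible representation of its Galois group $Q_{8}$.

The polynomial $X^{3}-12X-14$ is Eisenstein at $2$ and has discriminant $5\cdot18^{2}$.
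Let $L_{2}$ be the compositum of its splitting field with $\Q(\zeta_{5})$.
Its Galois group is $C_{3}\rtimes C_{4}$, which is also the decomposition group at $2$, and the inertia group at $2$ is $C_{3}$.
Let $\rho_{2}$ be the faithful two-dimensional irreducible representation of this group.

Both $\rho_{1}$ and $\rho_{2}$ are symplectic with rational characters, and $[\rho_{1}]=[\mathbb{B}_{2}]$, $[\rho_{2}]=[\mathbb{B}_{3}]$.
Hence $\tau=\rho_{1}\otimes\rho_{2}$ is irreducible and orthogonal, and $[\tau]\in\Br(\Q)$ is non-trivial exactly at $2$ and $3$.
By Theorem~\ref{thm:abelian}, we have $W(A,\tau)=1$ for every abelian variety $A$ over $\Q$.

The completions of $L_{1}$ and $L_{2}$ at $2$ are linearly disjoint, so $\tau$ stays irreducible on $W_{\Q_{2}}$.
Thus the hypothesis on decomposition groups in \cite{Ro96, Sa} fails.
We also see that Proposition~\ref{prop:orthogonal} is false without its assumption on $C$.

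\subsection{The role of the quaternion algebra}

Take $F=\Q_{2}$ and $\ell=3$, and let $\theta$ be a character of $I_{F}$ of order $3$.
The representation $U_{-2}$ is two-dimensional with determinant $\omega$.
Put $S=U_{-2}\otimes\tau$.
It is $\omega$-symplectic, its character is rational, and it is $([\mathbb{B}_{2}]+[\tau])$-rational over $\Q$.
We compute $W(S\otimes\tau)$.

Modulo $3$, the representation $\tau$ is congruent to $\tau'=\rho_{1}\otimes(\nu\oplus\nu^{-1})$, where $\nu$ is unramified of order $4$.
By (W1), we have $W(S\otimes\tau')=1$.
Wild inertia fixes exactly one line in $\rho_{1}\otimes\rho_{1}$, and both $U_{-2}$ and $\rho_{2}$ restrict to $\theta\oplus\theta^{-1}$ on $I_{F}$.
Hence
\[
\dim(S\otimes\tau)^{I_{F}}=2\qquad\text{and}\qquad\dim(S\otimes\tau')^{I_{F}}=4 .
\]
Now (W4) gives $W(S\otimes\tau)\cdot2^{-1}\equiv2^{-2}\pmod{3}$, so that $W(S\otimes\tau)=-1$.
Consequently, in Theorem~\ref{thm:local}~(2), one cannot replace Condition~\ref{cond} by the requirement that the character of $\sigma$ take values in $k$.

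\end{document}
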